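# The Price of Unknown Rationality in Bayesian Persuasion

Claude

*Autonomous unpublished manuscript*

**Abstract.** A sender persuades a logit receiver whose rationality level is known only up to a factor K. We determine how much this uncertainty costs, for any number of states. With two actions, the optimal worst-case approximation ratio is (0.4017…+o(1)) ln min{K,R}, where R is the ratio of the sender's largest to smallest stake. If the noise is known only to be symmetric and unimodal, the ratio is (1/2+o(1)) ln R. With three actions the ratio is unbounded for every K>1, even for a state-independent sender, and we give a tight bound that replaces the two-action formula. We also determine the computational complexity. There is a fully polynomial approximation scheme for any fixed number n of actions. In general an O(n)-approximation can be computed, and an n^{1−ε}-approximation is NP-hard.

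## 1. Introduction

### 1.1 Model

There are $m$ states, a full-support prior $\lambda$, and $n$ actions. Action $a$ has payoff vector $u^a\in\mathbb R^m_{\ge0}$ for the sender and $v^a\in\mathbb R^m$ for the receiver. A *scheme* $\pi$ is a Borel distribution of posteriors $\mu$ with mean $\lambda$ [KG]. Schemes form a convex, weakly compact set.

A logit receiver with rationality level $\beta$ [MP] chooses $a$ with probability
$$p_a(\beta,\mu)=\frac{e^{\beta v^a\cdot\mu}}{\sum_c e^{\beta v^c\cdot\mu}}.$$
The sender earns $U_\beta(\pi)=\mathbb E_\pi\sum_a(u^a\cdot\mu)p_a(\beta,\mu)$. Put $\mathrm{OPT}_\beta=\max_\pi U_\beta(\pi)$.

The **price** of a class of receivers in an instance is the least $\Gamma$ such that one scheme earns a $1/\Gamma$ fraction of the tailored optimum against every receiver in the class. This is the optimal rationality-robust approximation ratio of [FHT]. By rescaling $v$, knowing $\beta$ up to a factor $K$ means knowing that $\beta\in[1,K]$.

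In the *two-action model* of [FHT], the sender earns $u_i\ge0$ if the receiver accepts in state $i$, and $0$ otherwise. Accepting costs the receiver $v_i\in\mathbb R$. A receiver with response curve $W$ accepts with probability $W(v\cdot\mu)$, so
$$U_W(\pi)=\mathbb E_\pi[(u\cdot\mu)W(v\cdot\mu)].$$
The logit curves are $W(\delta)=\varphi(\beta\delta)$, where $\varphi(z)=1/(1+e^z)$. The *spread* of the instance is $u_{\max}/u_{\min}\in[1,\infty]$.

Call $W:\mathbb R\to[0,1]$ **regular** if it is continuous, nonincreasing, convex on $[0,\infty)$, and $W(0)=1/2$. Any additive noise with a symmetric unimodal density gives a regular curve. This includes logistic, Gaussian, uniform and Cauchy noise of every scale.

### 1.2 Previous results

Feng, Ho and Tang [FHT] introduced the problem for two actions and proved the following.

- At spread 1, the price of all logit receivers is at most 2.
- At unbounded spread it can be infinite. Their proof gives $\Omega(\log K/\log\log K)$.
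- With two states and $\beta\in[\beta_0,K\beta_0]$, the price is at most $(4\sqrt{eK}+1)^2$, provided $\beta_0$ exceeds an instance-dependent threshold.
- For known $\beta$ there is a pseudopolynomial approximation scheme.

They asked whether robust schemes exist for more states, what the precise tradeoff between knowledge and robustness is, and what the computational complexity is. They also left open the case of more than two actions.

Feng, Ho, Tang and Wei [FHTW] recently settled the two-action logit case with spread 1. The tight price there is about $1/0.8996$, and they give an FPTAS.

Among related models, Babichenko et al. [BTXZ] show that no constant ratio is possible when only the order of the $v_i$ is known. Yang and Zhang [YZ] prove hardness of exact optimization against adversarial approximate best responses. Milec et al. [MCLA] prove NP-hardness of commitment against quantal followers in extensive-form games.

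### 1.3 New results

Let
$$c_*=\frac{\max_{z\ge0}z\varphi(z)}{\ln2}=0.4017\ldots$$

**Theorem 1 (two actions).** Consider instances with any number of states and spread at most $R$.

**(a)** The worst-case price of the logit receivers with $\beta\in[1,K]$ is
$$(c_*+o(1))\ln\min\{K,R\}\qquad\text{as }\min\{K,R\}\to\infty .$$
The upper bound in terms of $R$ holds for all $\beta\ge0$ simultaneously.

**(b)** The worst-case price of the class of all regular curves is $(\frac12+o(1))\ln R$ as $R\to\infty$.

For all $K,R\ge1$ the prices are $O(1+\ln\min\{K,R\})$ and $O(1+\ln R)$, respectively. Two states suffice for the lower bounds.

Part (a) improves the dependence on $K$ in [FHT] exponentially and removes both of its restrictions. It also shows that their positive and negative results are the two ends of one formula. Part (b) shows that a sender with bounded spread needs neither the scale nor the form of the noise.

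**Theorem 2 (more actions).**

**(a)** Suppose sender payoffs lie in $[0,1]$ and $\mathrm{OPT}_\beta\ge e^{-L}$ for all $\beta\in[1,K]$. With at most $n$ actions, the price of $[1,K]$ is
$$O\big(1+\ln K\,\ln n+\sqrt{L\ln K}\big).$$
This is tight up to an absolute constant for all $n\ge3$, $K>1$ and $L\ge\ln K+3$.

**(b)** For every $K>1$ and $N\ge1$ there is an instance with three actions, $N+1$ states and state-independent $0/1$ sender payoffs whose price is at least $N/14$.

Thus with three actions, no fixed precision in estimating $\beta$ guarantees a bounded ratio.

Call an action *rewarded* if $u^a\ne0$.

**Theorem 3 (computation).** Let the input, including $\beta$ or $K$, be rational with bit length $b$. Let $r\ge1$ actions be rewarded.

**(a)** For every fixed $q$, a $(1+\varepsilon)\lceil r/q\rceil$-approximate scheme for a known $\beta$ can be computed in time $\mathrm{poly}(b,1/\varepsilon)$. For fixed $r$ this is an FPTAS.

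**(b)** For fixed $n$, a scheme whose ratio on $[1,K]$ is within $1+\varepsilon$ of the price can be computed in time $\mathrm{poly}(b,1/\varepsilon)$.

**(c)** For every fixed $\varepsilon\in(0,1/2)$, it is NP-hard to distinguish $\mathrm{OPT}_1\ge1-\varepsilon$ from $\mathrm{OPT}_1\le n^{-1+\varepsilon}$. This holds with state-independent $0/1$ sender payoffs and polynomially bounded integer receiver payoffs.

For a fully rational receiver, the problem in (c) is a linear program.

**Method.** The natural approach to Theorem 1 is to mix the optimal schemes for a grid of levels. Payoffs can be exponentially sensitive to $\beta$, however, and Theorem 2 measures exactly what this approach gives in general. We work in the dual instead. We take a dual certificate for a mixed population of receivers and split it into one certificate per receiver, at logarithmic total cost.

## 2. Two actions: proof of Theorem 1

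### 2.1 Certificates

A vector $y\in\mathbb R^m$ is a *certificate* for $W$ if $y\cdot\mu\ge(u\cdot\mu)W(v\cdot\mu)$ for every posterior $\mu$. The optimum is the concave envelope of the right side, evaluated at $\lambda$ [KG]. A supporting hyperplane at this interior point gives the standard duality (compare [DM])
$$\mathrm{OPT}_W=\min\{\lambda\cdot y: y\text{ is a certificate for }W\}.$$

As in [FHT], only pairs of states matter. On a slice $\{\mu:v\cdot\mu=\delta\}$ the certificate inequality is linear, and the vertices of the slice have support at most two. Hence $y$ is a certificate exactly when $y_i\ge u_iW(v_i)$ for all $i$ and
$$y_j+\xi y_i\ge(u_j+\xi u_i)\,W(\delta(\xi)),\qquad \delta(\xi):=\frac{v_j+\xi v_i}{1+\xi},\tag{1}$$
whenever $v_j<v_i$ and $\xi>0$.

**Lemma 4.** Let $\mathcal C$ be a class of regular curves. Suppose that, for every finitely supported random $W\in\mathcal C$ and every certificate $y$ for $F=\mathbb E W$, there are certificates $y^W$ for $W$ with $\mathbb E y^W\le\Gamma y$ coordinatewise. Then the price of $\mathcal C$ is at most $\Gamma$.

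*Proof.* Taking $y$ optimal gives
$$\mathbb E\,\mathrm{OPT}_W\le\Gamma\,\mathrm{OPT}_F=\Gamma\max_\pi\mathbb E\,U_W(\pi).$$
For a finite subclass, the vectors $(\Gamma U_W(\pi)-\mathrm{OPT}_W)_W$ form a compact convex set. If this set missed the nonnegative orthant, a separating hyperplane would give a distribution violating the display. So the closed sets $\{\pi:\Gamma U_W(\pi)\ge\mathrm{OPT}_W\}$ have the finite intersection property. By compactness they have a common point. ∎

Fix such a random $W$, its mean $F$ (which is regular), and a certificate $y$ for $F$. Fix $\varepsilon\in(0,1/4]$. We construct $y^W=P^W+S^W$ from a base part, whose cost does not depend on $K$ or $R$, and a surcharge.

### 2.2 The base part

For $\gamma\ge0$ define
$$h_i^W(\gamma)=\sup\{W(\delta):\gamma F(\delta)\le y_i\},\qquad\sup\emptyset=0.$$
All the curves are nonincreasing, so they approach their suprema along the same sequence of values $\delta$. Therefore
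$$\gamma\,\mathbb E h_i^W(\gamma)\le y_i.\tag{2}$$
Set
$$P_i^W=e^{1/\varepsilon}u_iW(v_i)+u_i\,h_i^W\!\Big(\frac{u_i}{1+\varepsilon^{-2}}\Big)+\frac{8y_i}{\varepsilon}.$$
By (2) and $u_iF(v_i)\le y_i$,
$$\mathbb E P^W\le C_\varepsilon y,\qquad C_\varepsilon=e^{1/\varepsilon}+1+\varepsilon^{-2}+8/\varepsilon.$$
The vector $P^W$ satisfies the single-state constraints for $W$. The next lemma describes the pair constraints it can violate.

**Lemma 5.** Suppose $P^W$ violates (1) for the pair $(j,i)$ at $\xi=x$. Write $\delta=\delta(x)$. Then $v_i>0$, and with $x_0=\max\{0,-v_j\}/v_i$:

1. $W(\delta)>e^{1/\varepsilon}W(v_i)$.
2. $\xi u_iF(\delta(\xi))\le(1+\varepsilon^2\xi/x)\,y_j$ for all $\xi\ge0$.
3. $xW(\delta)\le2(1+\xi)W(\delta(\xi))$ for $x_0\le\xi\le x$.
4. $x_0<\varepsilon\min\{x,1\}$.

*Proof.* Since $P_j^W\ge u_jW(\delta)$, a violation forces $P_i^W<u_iW(\delta)$. The first term of $P_i^W$ then gives item 1. In particular $W(v_i)<1/2$, so $v_i>0$.

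The second term of $P_i^W$ gives $u_iF(\delta)>(1+\varepsilon^{-2})y_i$. Since $y$ is a certificate for $F$,
$$\xi u_iF(\delta(\xi))\le y_j+\xi y_i\qquad(\xi\ge0).$$
At $\xi=x$ this yields $y_i\le\varepsilon^2y_j/x$. Substituting back proves item 2.

For $x_0\le\xi\le x$ we have $0\le\delta(\xi)\le\delta<v_i$ and $v_i-\delta(\xi)=(v_i-v_j)/(1+\xi)$. Convexity of $W$ on $[0,\infty)$ gives
$$(1+x)\big(W(\delta)-W(v_i)\big)\le(1+\xi)\big(W(\delta(\xi))-W(v_i)\big).$$
As $W(v_i)\le W(\delta)/2$, item 3 follows.

Suppose item 4 fails, and put $\xi=\min\{x,x_0\}$. Then $\delta(\xi)\le0$, so $F(\delta(\xi))\ge1/2$, and item 2 gives $\xi u_i\le4y_j$. If $x\le x_0$, then $xW(\delta)\le\xi$. Otherwise item 3 at $x_0$ gives
$$xW(\delta)\le\min\{x,1+x_0\}\le\min\{x,1\}+x_0\le2\xi/\varepsilon.$$
In both cases $xu_iW(\delta)\le8y_j/\varepsilon$. Hence $P_j^W\ge(u_j+xu_i)W(\delta)$, contradicting the violation. ∎

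It now suffices to find $S_j^W\ge0$, depending only on $j$ and $W$, such that every violated constraint satisfies
$$S_j^W\ge xu_iW(\delta).\tag{3}$$
Then $P^W+S^W$ is a certificate for $W$. If also $\mathbb E S^W\le\Gamma'y$, Lemma 4 bounds the price by $C_\varepsilon+\Gamma'$.

For $R<\infty$ we will use
$$I_j^W=u_jW(v_j)+\int_{u_{\min}}^{2u_{\max}}h_j^W(\gamma)\,d\gamma .$$
By (2),
$$\mathbb E I_j^W\le(1+\ln(2R))\,y_j.\tag{4}$$
Let $G\le2u_{\max}$, and let $g:[0,G]\to[v_j,\infty)$ be continuous with $\gamma F(g(\gamma))\le y_j$. Then
$$I_j^W\ge\int_0^G W(g(\gamma))\,d\gamma.\tag{5}$$
Indeed, the part of the integral below $u_{\min}$ is at most $u_jW(v_j)$, and above $u_{\min}$ the integrand is at most $h_j^W(\gamma)$.

### 2.3 Upper bound for regular curves

Take
$$S_j^W=\frac{1+2\varepsilon^2}{2(1-\varepsilon)}\,I_j^W+4u_{\max}\,h_j^W(u_{\max}/2).$$
We verify (3) in two cases.

*Case $xu_i\le u_{\max}$.* Put $\kappa=u_i/(1+2\varepsilon^2)$. By item 2, inequality (5) applies to $g(\gamma)=\delta(\gamma/\kappa)$ with $G=2\kappa x$. The function $\delta(\xi)$ is concave, and by item 4 it is nonnegative for $\xi\ge\varepsilon x$. So $W(\delta(\xi))$ is convex there. Jensen's inequality gives
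$$I_j^W\ge\kappa\int_{\varepsilon x}^{(2-\varepsilon)x}W(\delta(\xi))\,d\xi\ge2(1-\varepsilon)\kappa xW(\delta),$$
which proves (3).

*Case $xu_i>u_{\max}$.* Put $\xi=u_{\max}/u_i$, so that $x_0<1\le\xi<x$. Item 2 gives $\frac12u_{\max}F(\delta(\xi))\le y_j$. By item 3,
$$xu_iW(\delta)\le4\xi u_iW(\delta(\xi))\le4u_{\max}h_j^W(u_{\max}/2).$$

By (2) and (4), the price is at most
$$C_\varepsilon+8+\frac{1+2\varepsilon^2}{2(1-\varepsilon)}\big(1+\ln(2R)\big).$$
Since $\varepsilon$ is arbitrary, this is the upper bound in Theorem 1(b).

### 2.4 Upper bound for logit curves

Write $\Lambda(w)=\int_w^\infty\varphi=\ln(1+e^{-w})$.

**Lemma 6.** For $w,z\ge0$,
$$(z+\varepsilon)(1+\varepsilon z)\varphi(w+z)\le(c_*+4\varepsilon)\Lambda(w)
\quad\text{and}\quad
\int_\varepsilon^{1/\varepsilon}\varphi(w+t)\,dt\ge(1-2\varepsilon)\Lambda(w).$$

*Proof.* Let $\rho(w)=\max_z z\varphi(w+z)$. The first-order condition gives $z=1+\rho$ and $\rho e^{1+\rho}=e^{-w}$. Thus $\Lambda(w)=f(\rho(w))$, where $f(\rho)=\ln(1+\rho e^{1+\rho})$.

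The sign of $f''$ is that of $2+\rho-e^{1+\rho}\le0$, and $f(0)=0$. So $\rho/f(\rho)$ is nondecreasing. Since $\rho(w)\le\rho(0)$, we obtain $z\varphi(w+z)\le c_*\Lambda(w)$.

Also $\Lambda(w)\ge\varphi(w)\ge e^{-w}/2$, so
$$\varphi(w+z)\le\min\{1,2e^{-z}\}\,\Lambda(w).$$
The first claim follows by expanding its prefactor as $(1+\varepsilon^2)z+\varepsilon z^2+\varepsilon$ and using $z^2e^{-z}\le1$. For the second claim, the omitted integrals over $[0,\varepsilon]$ and $[1/\varepsilon,\infty)$ are each at most $\varepsilon\Lambda(w)$. ∎

Consider a violated constraint for $W=\varphi(\beta\,\cdot)$. Put
$$a_j=\max\{v_j,0\},\qquad s=\delta-a_j,\qquad d=v_i-\delta,\qquad w=\beta a_j,\qquad z=\beta s.$$
Item 1 and $|(\ln\varphi)'|\le1$ give $\beta d>1/\varepsilon$. We have $\delta-v_j=xd$, and item 4 gives
$$0\le a_j-v_j\le\varepsilon\min\{x,1\}(1+x)d\le2\varepsilon xd.$$
Consequently
$$(1-2\varepsilon)xd\le s\le xd,\qquad s+d\le(1+\varepsilon z)d.\tag{6}$$

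For $0\le t\le1/(\varepsilon\beta)$, apply item 2 with $\xi=t/(s+d)$. Here $\delta(\xi)\le a_j+\xi(v_i-a_j)=a_j+t$ and $\xi/x\le t/s\le1/(\varepsilon z)$. We get
$$\kappa t\,F(a_j+t)\le y_j,\qquad\text{where }\kappa=\frac{u_i}{(s+d)(1+\varepsilon/z)}.\tag{7}$$

Let $c_\varepsilon=(c_*+4\varepsilon)/(1-2\varepsilon)^2$. By (6) and Lemma 6,
$$J:=\kappa\int_{\varepsilon/\beta}^{1/(\varepsilon\beta)}W(a_j+t)\,dt
\ \ge\ \frac{(1-2\varepsilon)^2\,xu_i\,\Lambda(w)}{(z+\varepsilon)(1+\varepsilon z)}
\ \ge\ \frac{xu_iW(\delta)}{c_\varepsilon}.$$
So (3) holds whenever $S_j^W\ge c_\varepsilon J$. We give two such surcharges.

*Bound in $R$.* Take $S_j^W=c_\varepsilon I_j^W$. By (7), inequality (5) applies to $g(\gamma)=a_j+\gamma/\kappa$ with $G=\kappa/(\varepsilon\beta)\le\kappa d\le u_i$. It gives $I_j^W\ge J$. Hence the price of all logit curves is at most $C_\varepsilon+c_\varepsilon(1+\ln(2R))$.

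*Bound in $K$.* When every level lies in $[1,K]$, take
$$S_j^W=c_\varepsilon\,y_j\int_{\varepsilon/K}^{1/\varepsilon}\frac{W(a_j+t)}{F(a_j+t)}\,\frac{dt}{t}.$$
The range of integration contains that of $J$, so (7) gives $S_j^W\ge c_\varepsilon J$. Moreover $\mathbb E S_j^W=c_\varepsilon y_j\ln(K/\varepsilon^2)$. Hence the price is at most $C_\varepsilon+c_\varepsilon\ln(K/\varepsilon^2)$.

Since $c_\varepsilon\to c_*$ as $\varepsilon\to0$, this proves the upper bound in Theorem 1(a).

### 2.5 Matching lower bounds

We adapt the two-state example of [FHT].

- For (a), let $\psi=\varphi$ and $Q=\min\{K,R\}$.
- For (b), let $\psi$ be the survival function of the uniform distribution on $[-1,1]$, and let $Q=R$.

Put $\Psi(\delta)=\int_\delta^\infty\psi$ and $\rho=\max_{z\ge0}z\psi(z)$, attained at $z_*$. The ratio $\rho/\Psi(0)$ is $c_*$ in the first case and $(1/8)/(1/4)=1/2$ in the second.

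For large $Q$, set $H=\ln Q$ and $T=Q/H^2$. Take
$$\lambda=(1/2,1/2),\qquad v=(0,H),\qquad u=(1/Q,1),$$
and the curves $\psi(\beta\,\cdot)$ for $\beta\in[1,T]$. A posterior with mean cost $\delta$ has $\mu_2=\delta/H$. The sender can induce $\delta=z_*/\beta\le H/2$ with probability at least $1/2$. Thus $\mathrm{OPT}_\beta\ge\rho/(2H\beta)$.

Under any scheme, state 1 contributes at most $1/Q$ to the payoff and state 2 contributes $\mathbb E[\delta\psi(\beta\delta)]/H$. Since $\Psi$ is convex, $\delta\in[0,H]$ and $\mathbb E\delta=H/2$,
$$\int_1^TU_\beta\,d\beta\le\frac TQ+\frac{\mathbb E\Psi(\delta)}H\le\frac1{H^2}+\frac{\Psi(0)+\Psi(H)}{2H}.$$
Integrating $\Gamma U_\beta\ge\mathrm{OPT}_\beta$ over $[1,T]$ gives
$$\Gamma\ge\frac{\rho\ln T}{\Psi(0)+\Psi(H)+2/H}=\Big(\frac{\rho}{\Psi(0)}-o(1)\Big)\ln Q.$$
This completes the proof of Theorem 1. ∎

*Remark.* If both actions are rewarded, apply Theorem 1(a) to each action's payoff and mix the two schemes equally. This loses a factor of at most 2. So the price is $O(1+\ln K)$ for arbitrary nonnegative two-action payoffs.

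## 3. More actions: proof of Theorem 2

Write $\ell=\ln K$. The case $K=1$ is trivial, so assume $\ell>0$.

### 3.1 Upper bound

We correct the log-payoff to make it convex in $\beta$, then approximate it by few tangents. The counting is in the spirit of the sandwich method for convex functions [Ro].

Fix $\mu$, and let $\mathrm{Ent}\in[0,\ln n]$ be the entropy of $p=p(\beta,\mu)$. Differentiation gives
$$\beta\,\partial_\beta\ln p_a=\ln p_a+\mathrm{Ent},\qquad
\beta^2\,\partial_\beta^2\ln p_a=-\mathrm{Var}_{c\sim p}(\ln p_c).\tag{8}$$
Since $\Pr_{c\sim p}[-\ln p_c>\ln n+t]\le e^{-t}$, the variance is at most $V:=(2+\ln n)^2$. Therefore $\beta^{-V}p_a$ is log-convex in $\beta$. By Hölder's inequality,
$$f_\pi(\beta):=\ln\big(\beta^{-V}U_\beta(\pi)\big)$$
is convex for every scheme $\pi$.

Choose an optimal scheme $\pi_\beta$ for each $\beta$, and define
$$G(\beta)=f_{\pi_\beta}(\beta),\qquad k(\beta)=f'_{\pi_\beta}(\beta),\qquad\Phi(\beta)=\beta k(\beta)-G(\beta).$$
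For all $\beta,\beta'$,
$$G(\beta')\ge f_{\pi_\beta}(\beta')\ge G(\beta)+k(\beta)(\beta'-\beta).$$
Take $\beta<\beta'$ and use this in both directions. It gives
$$\Phi(\beta')-\Phi(\beta)\ge\beta\big(k(\beta')-k(\beta)\big)\ge0.$$
It also shows that using the optimal scheme for either level at the other loses, in logarithm, at most
$$(\beta'-\beta)\big(k(\beta')-k(\beta)\big)\le(\beta'/\beta-1)\big(\Phi(\beta')-\Phi(\beta)\big).\tag{9}$$

Next we bound the range of $\Phi$. Weight the pairs $(\mu,a)$ by their shares of the payoff $U_\beta(\pi_\beta)$. By (8), $\beta k(\beta)+V$ is the weighted mean of $\ln p_a+\mathrm{Ent}$. The weighted mean of $1/p_a$ is at most $n/\mathrm{OPT}_\beta\le ne^L$. Jensen's inequality gives
$$-L-\ln n\le\beta k(\beta)+V\le\ln n.$$
Also $G(1)-G(K)\le L+V\ell$. Hence
$$\Phi(K)-\Phi(1)\le D:=2L+2\ln n+V\ell.$$

Put $\eta=\sqrt{\ell/D}\le1$. Classify $\beta\in[1,K]$ by the pair
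$$\big(\lfloor(\ln\beta)/\eta\rfloor,\ \lfloor\eta(\Phi(\beta)-\Phi(1))\rfloor\big).$$
Both coordinates are nondecreasing, so there are at most $1+2\sqrt{\ell D}$ classes. Within a class, (9) is at most $(e^\eta-1)/\eta<2$. The uniform mixture of one optimal scheme per class therefore has ratio at most
$$e^2\big(1+2\sqrt{\ell D}\big)=O\big(1+\ell\ln n+\sqrt{\ell L}\big).$$

### 3.2 The term $\ell\ln n$ is necessary

Let $k=\lfloor\sqrt{n/3}\rfloor\ge1$ and $H=2(1+\ln k)$. Take two equally likely states and write $s=H\mu_2$. The receiver has one action of utility $0$, $k$ actions of utility $-s$, and $k^2$ actions of utility $-2s$. The sender earns 1 if the state is 2 and one of the $k$ middle actions is chosen, and 0 otherwise.

The payoff at a posterior is
$$\frac sH\,\chi(\beta s-\ln k),\qquad\chi(z)=\frac1{1+e^z+e^{-z}}.$$
Inducing $s=H/(2\beta)$ with probability at least $1/2$ gives
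$$\mathrm{OPT}_\beta\ge\frac{\chi(1)}{4\beta}\ge\frac1{17\beta}\ge e^{-\ell-3}.$$
For any scheme, $\int_1^KU_\beta\,d\beta\le H^{-1}\int_{\mathbb R}\chi\le2/H$. The price is therefore at least $\ell H/34=\Omega(\ell\ln n)$.

### 3.3 Part (b) and the term $\sqrt{\ell L}$

In this construction each level favors a different state. A state is useful only when pooled with a rare state 0, which all the levels must share.

For $1\le k\le N$ let $\beta_k=e^{k\ell/N}$. Put
$$\gamma=\coth\frac{\ell}{2N}=\frac{\beta_{k+1}+\beta_k}{\beta_{k+1}-\beta_k},\qquad
t_0=t_N=0,\qquad t_k=t_{k+1}+\frac2{\beta_{k+1}-\beta_k}\quad(1\le k<N).$$
The states are $0,\dots,N$. State 0 has small probability $\lambda_0\le1/3$, and $\lambda_k\propto e^{-\gamma k}$ for $k\ge1$.

For $1\le j,k\le N$, write $A_{jk}=\lambda_ke^{-\beta_jt_k}$. Then
$$\ln\frac{A_{jk}}{A_{j,k+1}}=\frac{\beta_k+\beta_{k+1}-2\beta_j}{\beta_{k+1}-\beta_k}.$$
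This is at least $1$ for $j\le k$ and at most $-1$ for $j>k$. Hence
$$A_{jk}\le e^{-|j-k|}A_{jj}.\tag{10}$$

Let $X=\sum_{k\ge1}\mu_k/\lambda_k$ and $Y=\mu_0/\lambda_0$. The three actions have receiver utilities
$$0,\qquad t\cdot\mu,\qquad M(X-Y).$$
The sender earns 1 from the first action and 0 from the others. Choose $\lambda_0$ small and $M$ large, so that $\lambda_0+e^{-M/3}\le\min_jA_{jj}/(3N)$.

Pooling all of states 0 and $k$ gives $X=Y$ and $t\cdot\mu\le t_k$. Thus
$$\mathrm{OPT}_\beta\ge\lambda_ke^{-\beta t_k}/3.\tag{11}$$

Now fix any scheme. If $X>2Y$, then $X-Y\ge(X+Y)/3\ge1/3$, so the first action has probability at most $e^{-M/3}$. At every posterior its probability is at most $e^{-\beta t\cdot\mu}\le\sum_k\mu_ke^{-\beta t_k}$.

Put $q_k=\mathbb E[\mu_k\mathbf 1_{X\le2Y}]/\lambda_k$. Then $\sum_{k\ge1}q_k\le2\,\mathbb EY=2$, and
$$U_{\beta_j}\le\sum_{k\ge1}q_kA_{jk}+\lambda_0+e^{-M/3}.$$
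By (10) and (11),
$$\sum_{j=1}^N\frac{U_{\beta_j}}{\mathrm{OPT}_{\beta_j}}\le6\,\frac{e+1}{e-1}+1<14.$$
So the price is at least $N/14$, which proves (b).

Finally, $1<\gamma\le1+2N/\ell$, and so $\lambda_N\ge(1-\lambda_0)(e^\gamma-1)e^{-\gamma N}\ge e^{-\gamma N}$. Taking $k=N$ in (11) gives
$$\mathrm{OPT}_\beta\ge\tfrac13\exp(-N-2N^2/\ell)\qquad\text{for all }\beta.$$
For $L\ge\ell+3$ and $N=\lfloor\sqrt{\ell L}/4\rfloor$, this is at least $\frac13e^{-3L/8}\ge e^{-L}$. If that $N$ is zero, the trivial lower bound 1 suffices. The worst-case price is thus $\Omega(\sqrt{\ell L})$, which completes Theorem 2. ∎

## 4. Computation: proof of Theorem 3

### 4.1 Normalization

The optimum can be doubly exponentially small in $b$, so we first factor out its scale. When $\beta$ is known, absorb it into $v$ and set $K=1$. We may assume that $m,n\le b$ and that every nonzero input has magnitude in $[2^{-b},2^b]$.

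Let $g_a(\mu)=\max_c(v^c-v^a)\cdot\mu$. This function is convex, takes values in $[0,2^{b+1}]$, and satisfies
$$e^{-\beta g_a}/n\le p_a\le e^{-\beta g_a}.$$
For a nonempty set $A$ of rewarded actions, compute $g^*=\min_{a\in A,\mu}g_a(\mu)$ by linear programming. Define the *normalized $A$-payoff* as $e^{\beta g^*}$ times the payoff coming from actions in $A$. It is at most $n2^b$.

**Lemma 7.** Some scheme has normalized $A$-payoff at least $2^{-O(b)}$ for all $\beta\in[1,K]$.

*Proof.* Let $(a,\mu)$ attain $g^*$, and choose a state $i$ with $u^a_i>0$. Put $\mu'=(1-4^{-b})\mu+4^{-b}e_i$. Then $\beta g_a(\mu')\le\beta g^*+2$ and $u^a\cdot\mu'\ge8^{-b}$. Any posterior can be induced with probability at least $\min_i\lambda_i\ge2^{-b}$. ∎

Fix a rational $\varepsilon\in(0,1)$ and an integer $T=O(b+\ln(1/\varepsilon))$ with a sufficiently large implied constant. Additive errors $2^{O(b)}e^{-T}$ are then at most an $\varepsilon$ fraction of the quantities $2^{-O(b)}$ that occur below. We obtain factors $1+O(\varepsilon)$, and rescaling $\varepsilon$ gives the theorem.

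A scheme with finitely many signals is represented by vectors $x^\tau\ge0$ summing to $\lambda$. Here $x^\tau_i$ is the joint probability of state $i$ and signal $\tau$.

### 4.2 Part (a)

The set of posteriors with $p_a\ge e^{-\tau_a}$ is convex, because the condition reads
$$\sum_c\exp\big((v^c-v^a)\cdot\mu-\tau_a\big)\le1.$$
So signals that guarantee the same lower bounds on choice probabilities can be merged. This takes the place of the revelation principle.

Suppose $|A|\le q$. A *type* is a vector $\tau$ indexed by $A$, with entries in
$$\{g^*+j\varepsilon:0\le j\le\lceil T/\varepsilon\rceil\}\cup\{\infty\}.$$
There are polynomially many types.

Take the tangents to $e^z$ whose slopes are the multiples of $\varepsilon/(2n)$ in $(0,3]$. Round their intercepts down to rationals, by at most $\varepsilon/(2n)$. Let $\psi$ be the maximum of these lines and $0$. Then $\psi$ is convex and nondecreasing, $\psi(z)\le e^z$ everywhere, and $\psi(z)\ge e^z-\varepsilon/n$ for $z\le1$.

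Let $\mathcal P_\tau$ be the set of posteriors satisfying
$$\sum_c\psi\big((v^c-v^a)\cdot\mu-\tau_a\big)\le1\qquad\text{for all }a\in A\text{ with }\tau_a<\infty.$$
With one auxiliary variable per summand, the cone over $\mathcal P_\tau$ has a linear description of polynomial size. Two facts hold.

- If $p_a\ge e^{-\tau_a}$ for all $a\in A$, then $\mu\in\mathcal P_\tau$.
- If $\mu\in\mathcal P_\tau$, then $p_a\ge e^{-\tau_a}/(1+\varepsilon)$ for all $a\in A$. Indeed, $\psi(1)>1$ forces every argument of $\psi$ to be at most 1.

Round the objective coefficients below to relative accuracy $\varepsilon$, and solve
$$\max\ \sum_\tau\sum_{a\in A}e^{g^*-\tau_a}\,u^a\cdot x^\tau
\quad\text{subject to}\quad x^\tau\in\operatorname{cone}\mathcal P_\tau,\quad\sum_\tau x^\tau=\lambda.$$
Every feasible solution has normalized $A$-payoff at least its value divided by $1+O(\varepsilon)$.

Conversely, take a scheme maximizing the $A$-payoff. At each posterior, round every $-\ln p_a$ up to the grid, and merge posteriors of equal type. This gives a feasible solution, losing a factor $e^\varepsilon$ and an additive $n2^be^{-T}$. By Lemma 7, the program therefore optimizes the $A$-payoff within $1+O(\varepsilon)$.

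Partition the rewarded actions into $\lceil r/q\rceil$ such sets, and mix the resulting schemes uniformly. The optimal $A$-payoffs sum to at least $\mathrm{OPT}$, which proves (a).

### 4.3 Part (b)

Let $A$ be the set of all rewarded actions. For $a\in A$ put
$$w_a(\beta,\mu)=e^{\beta g^*}p_a=\frac{e^{-\beta(g_a-g^*)}}{\sum_ce^{-\beta g_c}}.$$
The denominator is at least 1.

Cut $[1,K]$ geometrically with ratio $1+\varepsilon/T$. Cut $[0,2^{b+1}]$ at $\varepsilon/K$, and geometrically with the same ratio beyond that point. If $\beta,\beta'$ share a piece and $t,t'$ share a piece, then
$$e^{-\beta t}\le e^{4\varepsilon}e^{-\beta't'}+e^{-T}.\tag{12}$$
This is trivial when $\beta t\ge T$. Otherwise $\beta't'\le(1+\varepsilon/T)^2\beta t+\varepsilon\le\beta t+4\varepsilon$.

Define a *cell* of posteriors by specifying a best action and a closed piece for each $g_c$ and each $g_a-g^*$ with $a\in A$. The cells are polytopes covering the simplex. For fixed $n$ there are polynomially many.

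By (12), on a cell and a piece of $[1,K]$, each $w_a$ is constant up to a factor $1+O(\varepsilon)$ and an additive $O(e^{-T})$. Replace it by a rational approximation of its value at a representative point. Use one vector $x^\tau$ in the cone over each nonempty cell. For each piece of $[1,K]$, the normalized payoff becomes a linear function of these vectors, up to a factor $1+O(\varepsilon)$ and an additive $2^{O(b)}e^{-T}$.

One linear program per piece now estimates the normalized optimum. A final linear program maximizes the minimum ratio of payoff to estimated optimum.

By Lemma 7, the normalized optima are at least $2^{-O(b)}$ and the price is at most $2^{O(b)}$. So the best robust scheme has normalized payoff at least $2^{-O(b)}$ at every level. The additive errors therefore cost only a further factor $1+O(\varepsilon)$, which proves (b).

### 4.4 Part (c)

We use the theorem of Håstad [Hå] and Zuckerman [Zu]: for every fixed $\eta\in(0,1/2)$, it is NP-hard to distinguish $N$-vertex graphs with independence number $\alpha\ge N^{1-\eta}$ from those with $\alpha\le N^\eta$. Take a rational $\eta\le\varepsilon/4$.

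Given a graph, create one state for each vertex, with prior probability $1/(2N^2)$. A further state 0 has the remaining probability. For each vertex $a$ define
$$y_a=2N^2\mu_a\ge0,\qquad z_a=N\Big(y_a-\sum_{c\sim a}y_c-1\Big).$$
There are $n=2N+1$ actions:

- for each vertex $a$, a *good* action with receiver utility $z_a$;
- for each vertex $a$, a *guard* action with receiver utility $N(z_a-2)$;
- an outside action with constant integer utility $\theta=(1-2\eta)\ln N+O(1)$.

These utilities are affine in $\mu$, so they come from a payoff matrix. Its entries are integers of size $O(N^4)$. The sender earns 1 from good actions and 0 from the others, and $\beta=1$.

*Completeness.* Pool state 0 with a maximum independent set. This signal has probability $P\ge1-1/(2N)$. Vertices in the set have $z_a=N(1/P-1)\in[0,1]$, and all others have $z_a\le-N$. The guards have total logit weight at most $Ne^{-N}\le1$. Hence
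$$\mathrm{OPT}_1\ge\Big(1-\frac1{2N}\Big)\frac{\alpha}{\alpha+e^\theta+1}.$$
This is $1-O(N^{-\eta})$ when $\alpha\ge N^{1-\eta}$.

*Soundness.* Fix any posterior and let $z=\max_az_a$. The set $\{a:z_a>-N\}$ is independent, because adjacent members $a,c$ would satisfy both $y_a>y_c$ and $y_c>y_a$.

- If $z\le4$, the good actions have total weight at most $e^4\alpha+1$. Their total probability is at most $(e^4\alpha+1)e^{-\theta}$.
- If $z>4$, comparison with the largest guard bounds their total probability by $Ne^{z-N(z-2)}\le Ne^{4-2N}$.

Thus $\alpha\le N^\eta$ implies $\mathrm{OPT}_1=O(N^{3\eta-1})\le n^{-1+\varepsilon}$ for large $N$. This completes Theorem 3. ∎

*Remark.* Both bounds hold at a single posterior. Reading $\mu$ as a leader's mixed strategy, the same gap is NP-hard for optimal commitment against a logit follower in two-player normal-form games.

## 5. Limitations

The additive constants in Theorem 1 are not optimized, and for logit receivers at spread exactly 1 the bound of [FHTW] is stronger. The schemes in Theorem 1 are obtained by minimax. Theorem 3(b) computes them for logit receivers with finite $K$, but we give no algorithm for the class of all regular curves. The upper bound in Theorem 2(a) always holds, but we prove it tight only for $L\ge\ln K+3$.

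## References

[BTXZ] Y. Babichenko, I. Talgam-Cohen, H. Xu, K. Zabarnyi. Regret-minimizing Bayesian persuasion. EC 2021. arXiv:2105.13870.

[DM] P. Dworczak, G. Martini. The simple economics of optimal persuasion. *Journal of Political Economy* 127 (2019).

[FHT] Y. Feng, C.-J. Ho, W. Tang. Rationality-robust information design: Bayesian persuasion under quantal response. SODA 2024. arXiv:2207.08253.

[FHTW] Y. Feng, C.-J. Ho, W. Tang, T. Wei. Less rational, more transparent: Censorship as (robustly) optimal disclosure. arXiv:2611.29456 (2026).

[Hå] J. Håstad. Clique is hard to approximate within $n^{1-\varepsilon}$. *Acta Mathematica* 182 (1999).

[KG] E. Kamenica, M. Gentzkow. Bayesian persuasion. *American Economic Review* 101 (2011).

[MCLA] D. Milec, J. Černý, V. Lisý, B. An. Complexity and algorithms for exploiting quantal opponents in large two-player games. AAAI 2021. arXiv:2009.14521.

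[MP] R. McKelvey, T. Palfrey. Quantal response equilibria for normal form games. *Games and Economic Behavior* 10 (1995).

[Ro] G. Rote. The convergence rate of the sandwich algorithm for approximating convex functions. *Computing* 48 (1992).

[YZ] K. Yang, H. Zhang. Computational aspects of Bayesian persuasion under approximate best response. NeurIPS 2024. arXiv:2402.07426.

[Zu] D. Zuckerman. Linear degree extractors and the inapproximability of Max Clique and Chromatic Number. *Theory of Computing* 3 (2007).
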